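\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\cc{\mathbb C}\def\zz{\mathbb Z}\def\kk{\mathbb K}
\def\cp{\mathbb{CP}}\def\rp{\mathbb{RP}}\def\var{\varepsilon}
\def\tr{\operatorname{tr}}

\title{On algebraically integrable planar dual billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A dual billiard is a planar curve whose tangent lines carry projective involutions fixing the tangency points. S.~Tabachnikov's generalization of the Birkhoff Conjecture says that closed invariant curves foliating an outer neighborhood of a strictly convex dual billiard must be conics of a pencil. A.~Glutsyuk proved it for $C^4$-smooth curves and foliations with a rational first integral. We prove it for $C^1$-smooth curves and all foliations whose slope is an algebraic function. These include the foliations given by polynomial vector fields and those with a multivalued algebraic first integral. The proof rests on a complete classification of the corresponding germs of dual billiards. In contrast to the rational case, the curve of such a germ need not be a conic. There are exactly two new billiards, one on the deltoid and one on the cuspidal cubic.
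\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results: classification of algebraically integrable dual billiards}

According to the Birkhoff Conjecture, a convex billiard with a foliation by caustics near its boundary is an ellipse. We study a projective generalization, which also contains the analogous conjectures for the sphere, the hyperbolic plane and outer billiards.

\begin{definition}
Let $\gamma$ be a planar curve, and let $L_P$ be its projective tangent line at $P$. A {\it dual billiard} on $\gamma$ is a family of non-trivial projective involutions $\sigma_P:L_P\to L_P$ with $\sigma_P(P)=P$. If $\gamma\subset\rp^2$ is closed and strictly convex, the dual billiard is {\it integrable} when an outer annulus adjacent to $\gamma$ has a $C^0$-foliation by closed strictly convex curves, $\gamma$ being one of them, such that $\sigma_P$ exchanges the two points where $L_P$ meets each outer leaf.
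\end{definition}

\begin{conjecture}[Tabachnikov \cite{tab08}]\label{conj}
The leaves of this foliation are conics of a pencil.
\end{conjecture}

Glutsyuk \cite[Theorem 1.11]{grat} proved the conjecture for $C^4$-smooth $\gamma$, assuming that the foliation has a rational first integral. We assume only that it solves an algebraic differential equation. A germ of analytic function is called {\it algebraic} if it is algebraic over the field of rational functions.

\begin{definition}
The above foliation is {\it algebraic} if every point of the annulus, including the points of $\gamma$, has a neighborhood in $\rp^2$ with a real-analytic 1-form that has algebraic coefficients, has at most one zero, and vanishes on the leaves.
\end{definition}

A foliation with a rational first integral is algebraic. So is a foliation by integral curves of a polynomial vector field with coprime components, or by level curves of a Nash submersion. We impose no condition on the first integral, which may be transcendental, and the leaves are not assumed to be algebraic curves.

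\begin{theorem}\label{tclosed}
Let a $C^1$-smooth closed strictly convex curve $\gamma\subset\rp^2$ carry an integrable dual billiard whose foliation is algebraic. Then $\gamma$ and all the leaves are conics of a pencil.
\end{theorem}

We deduce this from a local complex theorem.

\begin{definition}
Consider a holomorphic dual billiard on a non-linear germ of holomorphic curve $\gamma\subset\cp^2$. An {\it integral} is a non-constant germ of meromorphic function $R$ with $R\circ\sigma_P=R$ on $L_P$ near $P$, for all $P\in\gamma$. The billiard is {\it rationally integrable} if it has a rational integral. It is {\it algebraically integrable} if it has an integral whose level curves have algebraic slope.
\end{definition}

Rationally integrable billiards exist only on conics, and they are listed in \cite[Theorem 1.18]{grat}. The following two billiards are therefore not rationally integrable.

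\begin{example}\label{excubic}
{\bf (D)} Let $\gamma$ be the {\it deltoid}, the quartic with three cusps. The line $L_P$ meets $\gamma$ at two more points $Q_1,Q_2$. Let $\sigma_P$ fix $P$ and exchange $Q_1$ and $Q_2$.

{\bf (C)} Let $\gamma$ be the {\it cuspidal cubic} $\{x_2^2=x_1^3\}$. The line $L_P$ meets $\gamma$ at one more point $Q_1$. It meets the inflectional tangent of $\gamma$, the line at infinity, at a point $Q_2$. Let $\sigma_P$ fix $P$ and exchange $Q_1$ and $Q_2$.
\end{example}

\begin{theorem}\label{tgerm}
A germ of holomorphic dual billiard is algebraically integrable if and only if, up to projective transformation, it is a germ of

1) a rationally integrable dual billiard on a conic, or

2) the billiard (D), or

3) the billiard (C).
\end{theorem}

\noindent{\bf Addendum to Theorem \ref{tgerm}.} {\it Parametrize the tangent lines $L_u$ of $\gamma$ by the dual cubic, which is $[u:u^2:u^3-1]$ in case (D) and $[1:u:u^3]$ in case (C). The following functions of the point $L_u\cap L_v$ are algebraic integrals:}
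\begin{equation}\label{ints}
R_D=\frac{(u-v)^6}{(1-u^2v)^2(1-uv^2)^2},\qquad R_C=\frac{(u-v)^6}{(2u+v)^2(u+2v)^2}.
\end{equation}

\begin{remark}
Both billiards are real, so a real convex arc with an algebraic first integral need not be conical. Thus the main local theorem of \cite{grat} does not extend to algebraic integrals, although its consequence for closed curves does. By duality, Theorem \ref{tgerm} also classifies the algebraically integrable projective billiards \cite{tabpr}. For instance, (C) is dual to the curve $Y=X^3$ with the transversal line field of slope $-\frac32X^2$.
\end{remark}

We do not prove Conjecture \ref{conj} in full. Foliations with transcendental slope, even real-analytic ones, are not covered.

\subsection{Sketch of proof of Theorem \ref{tgerm} and plan of the paper}

In Section 2 we encode the involutions by an affine structure on the curve and attach a canonical formal foliation to every dual billiard. We show that if this foliation is algebraic, then so is the billiard. We also prove the Addendum.

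In Section 3 we rescale the billiard at its singular points and obtain algebraically integrable models on monomial curves.

In Section 4 we classify these models. The main step shows that, with one exception, the monodromy of finite pieces of orbits is as large as possible. This forces a multivalued invariant differential to descend to a single-valued one. The exception is the source of (C) and (D).

In Section 5 we exclude multiple local branches at the points where this is needed. In Section 6 the residue and Pl\"ucker formulas finish the proof of Theorem \ref{tgerm}. Theorem \ref{tclosed} is proved in Section 7.

\subsection{Historical remarks}

Bolotin's polynomial version of the Birkhoff Conjecture was solved by Bialy, Mironov and Glutsyuk, see \cite{bm,gl2}. Polynomial integrals of outer billiards were treated by Tabachnikov \cite{tab08} and by Glutsyuk and Shustin \cite{gs}. (In \cite{tab08}, ``algebraically integrable'' means polynomially integrable.) The closest work to ours is \cite{grat}. It was continued in \cite{multi} for piecewise smooth billiards, in \cite{caust} for complex algebraic caustics, and in \cite{exot} for the dynamics of the exotic examples. For dual billiards, these continuations all work with rational integrals. The recent preprints \cite{oai} present a proof of the Euclidean Birkhoff Conjecture for smooth tables of positive curvature. Their theorems do not concern general dual billiards, and we do not use them.

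The degeneration to monomial models and the use of residue and Pl\"ucker formulas come from \cite{grat}. Our Subsection 4.4 is a variant of the arithmetic argument in \cite[Section 4]{grat}. The formal interpolating field is in the spirit of \cite{mm}. Comparing splitting fields to decide reducibility goes back to Fried \cite{fried}. Traces are applied to iterative functional equations in \cite{dfm}. Monodromy of finite orbit chains also appears, in a different argument, in \cite{oai}.

Besides \cite[Theorem 1.11]{grat}, quoted above, our proofs use one more result of that paper. On the conic $\{x_2=x_1^2\}$, write the involution at $P=(v,v^2)$ in the coordinate $U=x_1-v$ as
\begin{equation}\label{conicf}
U\mapsto-\frac U{1+f(v)U}.
\end{equation}

\begin{theorem}[{\cite[Section 7]{grat}}]\label{tglut}
Suppose that each singularity of a dual billiard on a smooth conic is, in a chart of the above type containing it, a simple pole of $f$ with residue in $\{2\}\cup\{2-\frac2k: k\in\zz\setminus\{0\}\}$. Then the billiard is rationally integrable.
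\end{theorem}

\section{Preliminaries}

If $f$ is algebraic over a field $K\supset\cc$, we set $\tr_Kf=[K(f):K]^{-1}\operatorname{Tr}_{K(f)/K}f$. This {\it normalized trace} is $K$-linear and is the identity on $K$. It commutes with the automorphisms of an ambient field that preserve $K$. It vanishes on every radical that does not lie in $K$. We also use the standard fact that algebraic formal power series converge.

\subsection{Phase space and Lazutkin parameter}

Let $\Gamma$ be the curve dual to $\gamma$. Near a generic point, write $\Gamma=\{Y=g(X)\}$ with $g''\neq0$. A point of the initial plane is a line $Y=mX+c$, and we use $(m,c)$ as its coordinates. The tangent lines of $\gamma$ are $L_v=\{c=g(v)-mv\}$. The map
$$(u,v)\mapsto L_u\cap L_v,\qquad m=\frac{g(u)-g(v)}{u-v},$$
is a fold along the diagonal, with deck involution $\tau(u,v)=(v,u)$.

Set $h=u-v$. Since $u$ is a local coordinate on $L_v$, the billiard lifts to an involution
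\begin{equation}\label{defA}
\sigma(u,v)=(u',v),\qquad u'-v=-h+A(v)h^2+O(h^3).
\end{equation}
The function $A$ determines the billiard, since in the coordinate $m$ the involution is
\begin{equation}\label{refl}
\frac1{m-g'(v)}+\frac1{m'-g'(v)}=-\frac{2A}{g''}-\frac{4g'''}{3(g'')^2}.
\end{equation}
A non-constant solution $\theta$ of $\theta''=-A\theta'$ will be called a {\it Lazutkin parameter}. These are exactly the parameters on $\Gamma$ in which the quadratic term of (\ref{defA}) vanishes. Thus a dual billiard is the same thing as a curve with a parameter defined up to affine changes.

The billiard map is $T=\sigma\circ\tau$. We write $T^n(u,v)=(u_{n+1},u_n)$.

\subsection{The canonical slope}

Let $\mathcal O$ be the ring of germs of holomorphic functions of $v$. The map $T$ sends $(v,h)$ to $(v+h,h+O(h^2))$. Hence $T^*-1$ raises the order in $h$, and $\xi=\log T^*$ is a well-defined derivation of $\mathcal O[[h]]$. Its kernel consists of the $T$-invariant series. Both $\sigma$ and $\tau$ conjugate $T$ to $T^{-1}$, so they send $\xi$ to $-\xi$. Since $\xi(m)=g''h+O(h^2)$ and $\xi(c)=O(h)$, the {\it canonical slope}
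$$\Lambda=\xi(c)/\xi(m)$$
belongs to $\mathcal O[[h]]$. It is $\tau$-invariant, so it is a formal power series in $(m,c)$ at each point of $\gamma$. Its coefficients in $\mathcal O$ are universal polynomials in $v$, $1/g''$ and the jets of $g$ and $A$.

\begin{proposition}\label{pslope}
The level curves of every integral have slope $dc/dm=\Lambda$. The billiard is algebraically integrable if and only if $\Lambda$ is algebraic over $\cc(m,c)$. In this case $dc=\Lambda\,dm$ is a regular holomorphic foliation, $\gamma$ is its leaf, and its first integrals are integrals of the billiard.
\end{proposition}

\begin{proof}
An integral $R$, viewed as a function of $(u,v)$, is invariant under $\sigma$ and $\tau$. Hence $\xi R=0$, which is the first statement. Conversely, an algebraic $\Lambda$ converges, and on $\gamma$ it equals the slope $-v$ of $\gamma$. A first integral of $dc=\Lambda\,dm$ is killed by $\xi$. So it is invariant under $T$ and $\tau$, and hence under $\sigma$.
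\end{proof}

\begin{proposition}\label{plimit}
Suppose that $(g_n,A_n)\to(g,A)$ uniformly near a point where $g''\neq0$, and that the billiards $(g_n,A_n)$ are projective images of analytic continuations of one algebraically integrable germ. Then $(g,A)$ is algebraically integrable.
\end{proposition}

\begin{proof}
A polynomial relation between $m,c,\Lambda$ persists under analytic continuation. Its degree stays bounded under projective transformations. So there are relations $F_n(m,c,\Lambda_n)=0$, where the polynomials $F_n$ have bounded degree and norm one. The series $\Lambda_n$ converge coefficientwise to $\Lambda$. A limit point of the $F_n$ gives a non-trivial relation for $\Lambda$.
\end{proof}

\subsection{Algebraicity of the curve and of the involutions}

\begin{proposition}\label{palg}
For an algebraically integrable billiard, $g$ and $A$ are algebraic functions.
\end{proposition}

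\begin{proof}
Let $R$ be a submersive first integral of the foliation near a point $x_0\in\gamma$. For $x$ near $x_0$, let $\ell_x$ be the line tangent at $x$ to the leaf through $x$. The function $R|_{\ell_x}$ has a non-degenerate critical point at $x$, so it defines a local involution $\iota_x$ of $\ell_x$.

Reparametrize $R$ so that it equals $c-c(x)$ on the vertical line through $x$, and call the result $R^x$. The Taylor coefficients of $R^x$ at $x$ are polynomials in the derivatives of $\Lambda$. Hence they, and the Taylor coefficients of $\iota_x$, are algebraic functions of $x$. Since $\iota_x=\sigma_x$ for $x\in\gamma$, it suffices to prove that $\gamma$ is algebraic.

The condition that $\iota_x$ be projective is a system of algebraic equations on $x$, and it holds on $\gamma$. If one of these equations is non-trivial, we are done. So suppose that every $\iota_x$ is projective.

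Lift the affine chart to $\cc^3$, regard $R$ as a $0$-homogeneous function, and set
$$H(x,x')=\frac{d^2R_x(x',x')}{(dR_x(x'))^2}.$$
For distinct $x,x'\in\gamma$ near $x_0$, the restriction of $R$ to the line $xx'$ is invariant under a projective involution exchanging $x$ and $x'$. That is, $R(x+tx')=R(x'+ktx)$ for some $k\neq0$. Comparing 2-jets at $t=0$ gives $H(x,x')=H(x',x)$.

Let $H_0(x,x')$ be defined like $H(x,x')$, with $R^x$ in place of $R$. It is algebraic in $x$, and $H(x,x')=\alpha_1(x)H_0(x,x')+\alpha_2(x)$ for some functions $\alpha_i$. Hence for distinct $x_1,x_2,x_3\in\gamma$ the algebraic function
$$\mathcal D(x)=\det\big(H(x_i,x),\ H_0(x,x_i),\ 1\big)_{i=1,2,3}$$
vanishes on $\gamma$. The entry $H(x_1,x)$ has a pole along the line $L_{x_1}$, and the other entries are finite at its generic point. The cofactor of this entry is $H_0(x,x_2)-H_0(x,x_3)$. It is non-zero at $x=x_1$ if $x_2$ is close enough to $x_1$, because $H(x_1,x_2)\to\infty$ as $x_2\to x_1$. Thus $\mathcal D\not\equiv0$, and $\gamma$ is algebraic.
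\end{proof}

Let $S$ be the compact Riemann surface with function field $\cc(v,g,A)$. It comes with a map $\Gamma:S\to\cp^{2*}$. For each local parameter $t$ on $S$, the form $d\log(d\theta/dt)$ is meromorphic. A point of $S$ is called {\it regular} if $\Gamma$ is an immersion with non-zero curvature there and this form is holomorphic. Otherwise it is called {\it singular}.

\subsection{The billiards (C) and (D). Proof of the Addendum}

We treat (C), and give the formulas for (D) in brackets. Three points of the dual cubic are collinear exactly when their parameters have sum $0$ [product $1$]. So the projection $u\mapsto L_u\cap L_v$ is a double covering of $L_v$, with deck involution
$$\iota(u)=-u-v\qquad[\,\iota(u)=1/(uv)\,].$$
Its branch points are $Q_1$ and $Q_2$, and it sends $v$ to the tangency point $P$.

Let $\tilde\sigma$ be the M\"obius involution of the $u$-line with fixed points $v$ and $\iota(v)=-2v$ [$\iota(v)=v^{-2}$]. Since $\iota$ exchanges these two points, it commutes with $\tilde\sigma$. Therefore $\tilde\sigma$ exchanges the fixed points of $\iota$, which are $-v/2$ and $\infty$ [$\pm v^{-1/2}$]. So $\tilde\sigma$ descends to the involution of $L_v$ that fixes $P$ and exchanges $Q_1,Q_2$. This is $\sigma_P$.

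As a function of $u$, the function $R$ in (\ref{ints}) has a zero of order six at $v$. It has double poles at $\iota(v)$ and at the two fixed points of $\iota$. This divisor is $\tilde\sigma$-invariant and has even order at the fixed point $v$. Hence $R\circ\tilde\sigma=R$. Since $R$ is symmetric in $u$ and $v$, it is a holomorphic algebraic function of the point $L_u\cap L_v$ near $\gamma$. The Addendum is proved. \qed

\begin{remark}\label{rsame}
In the coordinates $(u,v)$, the maps $T$ of (C) and (D) coincide with those of two exotic billiards on the conic from \cite{grat}, namely $\rho=\frac43$ and type 2c1). Only the maps from the phase space to the plane differ.
\end{remark}

\section{Reduction to $(a,b;\kappa)$-billiards}

\begin{definition}
Let $1\le a<b$ be coprime integers, and let $\kappa\in\cc$. The {\it $(a,b;\kappa)$-billiard} is the germ at $u=1$ of the dual billiard with
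$$\Gamma(u)=[1:u^a:u^b],\qquad\theta=u^\kappa\quad(\theta=\log u\ \text{ if }\kappa=0).$$
\end{definition}

Set $a'=b-a$. The substitution $u\mapsto1/u$ identifies this billiard with the $(a',b;-\kappa)$-billiard.

The billiard commutes with the projective vector field $E=u\partial_u+v\partial_v$. Hence $\sigma$ and $\tau$ act on the variable $w=u/v$, with $\tau(w)=1/w$. The rational function of degree $b-1$
\begin{equation}\label{defy}
y(w)=\frac{aa'(w^b-1)}{a'-bw^a+aw^b}=\frac2{\log w}+\frac{a'-a}3+O(\log w)\qquad(w\to1)
\end{equation}
is a projective coordinate on $L_1$, with pole at the tangency point. By the definition of $\theta$, we have $\log\sigma(w)=-\log w-\kappa\log^2w+\dots$. So in the coordinate $y$ the involution is
\begin{equation}\label{defr}
\eta(y)=r-y,\qquad r=2\kappa+\tfrac23(a'-a).
\end{equation}

\begin{proposition}\label{pbeta}
Suppose that the $(a,b;\kappa)$-billiard is algebraically integrable and that $T$ acts non-trivially on $w$. Then there is a germ of algebraic meromorphic 1-form $\beta$ at $w=1$ such that
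\begin{equation}\label{beta}
\sigma^*\beta=\beta,\qquad\tau^*\beta=\beta-d\log w.
\end{equation}
\end{proposition}

\begin{proof}
Since $\xi$ commutes with $E$, the series $\xi(\log v)$ and $\xi(w)\neq0$ depend only on $w$. So there is a unique 1-form that vanishes on $\xi$ and equals $1$ on $E$, and it has the shape $d\log v+\beta(w)$. It is algebraic because $\Lambda$ is. By uniqueness it is invariant under $\sigma$ and $\tau$. As $\sigma$ fixes $v$ and $\tau$ sends $v$ to $vw$, we get (\ref{beta}).
\end{proof}

Now consider any algebraically integrable billiard and a point $B\in S$. In a suitable affine chart and local parameter,
\begin{equation}\label{branch}
\Gamma(t)=\big(t^{sa},\,t^{sb}(1+O(t))\big),\qquad s\ge1,\quad1\le a<b,\quad\gcd(a,b)=1.
\end{equation}

\begin{proposition}\label{pmodel}
For some $\kappa\in\cc$ one has $d\log(d\theta/dt)=\big(\frac{s\kappa-1}t+O(1)\big)dt$. The corresponding $(a,b;\kappa)$-billiard is algebraically integrable.
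\end{proposition}

We call $(a,b;\kappa)$ the {\it type} of $B$, and $s$ its {\it multiplicity}.

\begin{proof}
Write $d\log(d\theta/dt)=\nu(t)dt$. If $\nu$ has at most a simple pole, define $\kappa$ by the above formula. Substitute $t=\var u^{1/s}$ and rescale the two coordinates in (\ref{branch}). As $\var\to0$, the billiard converges near $u=1$ to the $(a,b;\kappa)$-billiard, and Proposition \ref{plimit} applies.

Suppose that $\nu$ has a multiple pole. Take $t_n\to0$ and substitute $t=t_n+u/\nu(t_n)$. Since $1/\nu(t_n)=o(t_n)$, the form $\nu\,dt$ tends to $du$. After a diagonal rescaling, we are magnifying shrinking arcs, near $1$, of curves that converge to a monomial curve. So suitable affine images of $\Gamma$ tend to the parabola $(u,u^2)$. By Proposition \ref{plimit}, the billiard $\Gamma=(u,u^2)$, $\theta=e^u$ is algebraically integrable.

This billiard commutes with $\partial_u+\partial_v$, and $T$ acts on $y=1/h$ by $y\mapsto y+1$. As in Proposition \ref{pbeta}, it has an invariant algebraic form $dv+\Phi(y)dy$. Invariance under $T$ reads
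$$\Phi(y+1)-\Phi(y)=y^{-2}.$$
Applying $\tr_{\cc(y)}$, we may assume that $\Phi$ is rational. But then the coefficients of the double poles of the left-hand side at the integers add up to zero. This is a contradiction.
\end{proof}

\section{Classification of algebraically integrable $(a,b;\kappa)$-billiards}

\begin{theorem}\label{tmodel}
An algebraically integrable $(a,b;\kappa)$-billiard is one of
$$(1,2;0),\qquad(1,2;\tfrac1k)\ \text{ with }k\in\zz\setminus\{0\},\qquad(1,3;\tfrac13),\qquad(2,3;-\tfrac13).$$
\end{theorem}

In Subsections 4.1 and 4.2 we assume that $b\ge3$ and, by symmetry, that $a<a'$.

\subsection{Preparatory material. Trinomials}

The solutions of $y(w)=y$, together with $w=1$, are the roots of
$$\Theta_y(w)=a'(y+a)-by\,w^a+a(y-a')w^b,\qquad\Theta_\infty(w)=a'-bw^a+aw^b.$$
Here $w=\infty$ counts as a root when the degree drops. The only multiple root of $\Theta_\infty$ is the double root $1$. Set
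$$J(y)=\frac{(y+a)^{a'}(y-a')^a}{y^b},\qquad\text{so that}\qquad\frac{J'}J=\frac{aa'b}{y(y+a)(y-a')}.$$
Let $V=J^{-1}(1)\setminus\{\infty\}$. It consists of $b-2$ points. The fibers $J^{-1}(j)$ with $j\neq0,1,\infty$ will be called {\it generic}. Each has $b$ points. The sphere is the disjoint union of the generic fibers, $V$, and the four points $\infty,0,-a,a'$. Expanding $(y+a)^{a'}(y-a')^a$ at infinity, we get:
\begin{equation}\label{sums}
\text{each generic fiber has sum }0,\qquad V\text{ has sum }\tfrac23(a-a')<0.
\end{equation}

The function $J$ is the invariant of the trinomial under rescalings of $w$. If $w_*\in\cc^*$ and $y=y(w_*)$, then $\Theta_y(w_*w)$ is proportional to $\Theta_{y(1/w_*)}(w)$. For $y\neq0,-a,a'$, distinct roots of $\Theta_y$ give non-proportional rescalings, since $\gcd(a,b)=1$. For such $y$, a multiple root occurs exactly when $\Theta_y$ is a rescaling of $\Theta_\infty$, that is, when $J(y)=1$.

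It follows that each fiber of the map $y(\cdot)$ contains at most one critical point. Let $e(y)$ be its local degree, and let $e(y)=1$ if there is none. Then
$$e=2\ \text{ on }V,\qquad e(-a)=a,\qquad e(a')=a',\qquad e=1\ \text{ elsewhere},$$
where $-a=y(0)$ and $a'=y(\infty)$.

A {\it passage} is a pair $y(w)\to y(1/w)$ such that neither $w$ nor $1/w$ is a critical point of $y(\cdot)$. The reverse of a passage is a passage. By the above, the passages are the following:
\begin{itemize}
\item from a point of a generic fiber to each of the other $b-1$ points of this fiber;
\item from a point of $V$ to each of the other $b-3$ points of $V$;
\item $\infty\to\infty$, \ $0\to0$, \ $-a\to-a$, and, if $a\ge2$, \ $a'\to a'$.
\end{itemize}

Finally, the equation $y(w)=y$ has Galois group $\mathfrak S_{b-1}$ over $\cc(y)$. Indeed, the line sections of the irreducible curve $\Gamma$ have full symmetric monodromy \cite[Chapter III, \S1]{acgh}. Once one intersection point $v$ is fixed, the others are the points $vw$ with $y(w)=y$.

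\subsection{Monodromy of orbits}

Consider the germs $w_n=T^n(w)=u_{n+1}/u_n$ and $y_n=y(w_n)$ at $w=1$. They satisfy
\begin{equation}\label{chain}
y_n=y(w_n),\qquad y_{n+1}=\eta(y(1/w_n)).
\end{equation}
For $i\le j$ set $K_{i,j}=\cc(y_i,w_i,\dots,w_{j-1})$. This field contains $y_i,\dots,y_j$. Composition with $T$ maps it onto $K_{i+1,j+1}$. The following lemma is the main step, and it does not use integrability.

\begin{lemma}\label{lmono}
Unless $(a,b;\kappa)=(1,3;\frac13)$, one has $[K_{i,j}:K_{i,i}]=(b-1)^{j-i}$ for all $i\le j$.
\end{lemma}

\begin{proof}
Let $N_n^+$ and $N_n^-$ be the splitting fields over $K_{0,n}$ of the equations $y(w)=y_n$ and $y(1/w)=\eta(y_0)$. Their roots include $w_n$ and $w_{-1}$, respectively. We show by induction that both have Galois group $\mathfrak S_{b-1}$, which implies the lemma. This is true for $n=0$. Assume it for all indices up to $n$.

The extension $K_{-1,n}/K_{0,n}$ has no intermediate fields. So either $K_{-1,n}\cap N_n^+=K_{0,n}$, and the first equation keeps its group over $K_{-1,n}$, or $K_{-1,n}\subset N_n^+$. In the latter case $N_n^-\subset N_n^+$, and these fields are equal, having the same degree. The second equation is treated in the same way. Thus the induction step follows once we exclude the equality
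\begin{equation}\label{equal}
N_n^+=N_n^-.
\end{equation}
Suppose that it holds.

\medskip
{\bf Case $b\ge4$.} Then $a'\ge3$, and $a'$ is the only point with $e=a'$. It is also the only point that may have no passage.

The solutions $(y_0,w_0,\dots,w_{n-1},y_n)$ of (\ref{chain}) form a curve, and each of its components covers the $y_0$-line. The total degree of this covering is $(b-1)^n$. By the induction hypothesis the curve is irreducible, with function field $K_{0,n}$. At a solution where no $w_i^{\pm1}$ is critical, both $y_0$ and $y_n$ are local coordinates on it. The inertia groups of $N_n^-$ and $N_n^+$ at this point have orders $e(\eta y_0)$ and $e(y_n)$. By (\ref{equal}) these orders agree.

Define a {\it walk} from a point as follows: apply $\eta$, and then, $n$ times, make a passage and apply $\eta$. We have shown:
\begin{equation}\label{walk}
e\text{ takes the same value at the two ends of every walk.}
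\end{equation}

{\bf Claim.} {\it One has $\eta(a')\in\{a',0,-a\}$.}

Suppose not. We construct a walk from $a'$ that never returns to $a'$, contrary to (\ref{walk}). A return requires a passage ending at $\eta(a')$. Assume first that $\eta(a')$ lies in a generic fiber, or that it lies in $V$ and $b\ge5$. Every point of that set has at least two passages, so we can always avoid $\eta(a')$.

In the remaining case $(a,a')=(1,3)$ and $V=\{v_1,v_2\}$ consists of the non-real roots of $6y^2+8y+3$, with $\eta(3)=v_1$. The point $\eta(v_2)=3+v_1-v_2$ is non-real and has real part $3$, so it lies in a generic fiber. A return requires the passage $v_2\to v_1$. This in turn requires an earlier passage ending at $\eta(v_2)$, which we can always avoid. The claim is proved.

By the claim, $r\in\{2a',a',a'-a\}$, so $r>0$. The set $Z=\{a',\eta(a')\}$ is preserved by $\eta$ and by passages, and hence so is its complement. Let $I=\{e=2\}\setminus Z$. Then $V\subset I\subset V\cup\{-a\}$, so $|I|\le b-1$.

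Put $I_0=\eta(I)$, and let $I_{k+1}$ be the $\eta$-image of the set of ends of all passages from $I_k$. The list of passages shows that $|I_{k+1}|\ge|I_k|$. If $I_0$ meets a generic fiber, then $|I_1|>|I_0|$, since $I_0$ cannot contain the whole fiber. But $I_n\subset I$ by (\ref{walk}). Hence $I_0$ meets no generic fiber, and
$$\eta(V)\subset(V\cup\{0,-a\})\setminus Z.$$
Suppose that $\eta$ sends a point of $V$ to $0$ or to $-a$. If $r=2a'$ or $r=a'$, this point is real and greater than $a'$. If $r=a'-a$, it equals $a'-a$. However, $J$ increases from $0$ to $1$ on $(a',+\infty)$. Also $J(a'-a)=(a')^{a'}(-a)^a/(a'-a)^b\neq1$, since $a'>1$ is coprime to $a'-a$. Therefore $\eta(V)=V$. The mean of $V$ is then $r/2>0$, which contradicts (\ref{sums}).

\medskip
{\bf Case $b=3$.} Now $(a,a')=(1,2)$, and the critical values of $y(\cdot)$ form the set $I=\{-\frac23,2\}$. The extensions in (\ref{equal}) are quadratic, so $K_{-1,n}=K_{0,n+1}$. This field is thus $T$-invariant and contains all the $w_i$. Hence $T$ is an automorphism of its Riemann surface $\mathcal X$.

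At the point given by our germs, $T$ is tangent to the identity. It is not the identity, because $y(w)+y(1/w)$ has a pole at $w=-2$. So $T$ has a fixed point and infinite order, and $\mathcal X$ has genus zero.

Call a value of a function on $\mathcal X$ {\it even} if all its preimages have even multiplicity. By the Riemann--Hurwitz formula, a non-constant function has at most three even values. By (\ref{chain}), all points of $I\cup\eta(I)$ are even values of both $y(w_0)$ and $y(1/w_0)$.

If $\eta(I)=I$, then $\eta$ exchanges the two points of $I$. This gives $r=\frac43$ and $\kappa=\frac13$, the excluded case. Otherwise $\eta$ fixes one point of $I$ and sends the other to $y_*=\frac{14}3$ or $y_*=-\frac{10}3$. This point lies in a generic fiber. Let $p_1,p_2$ be the roots of $y(w)=y_*$. Then $p_1,p_2,1/p_1,1/p_2$ are even values of $w_0$. They are distinct, because $y(1/p_i)\neq y_*$. This is a contradiction.
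\end{proof}

\subsection{Descent to a rational differential}

\begin{lemma}\label{ldescent}
Suppose that (\ref{beta}) has an algebraic solution and that the degree formula of Lemma \ref{lmono} holds. (It is trivially true for $b=2$.) Then there is a rational 1-form $\beta$ on the $y$-line with
\begin{equation}\label{ratbeta}
\eta^*\beta=\beta,\qquad\beta(y(w))-\beta(y(1/w))=d\log w.
\end{equation}
\end{lemma}

\begin{proof}
Write $\beta=\Phi\,dy_0$. The field $K_\infty=\bigcup K_{i,j}$ is preserved by $\sigma$ and $\tau$. Equations (\ref{beta}) are affine-linear in $\Phi$ with coefficients in $K_\infty$. So we may replace $\Phi$ by $\tr_{K_\infty}\Phi$, and then $\Phi\in K_{i,j}$ for some $i\le0\le j$.

Let $j\ge1$. By (\ref{beta}),
$$\Phi\,dy_0=(\Phi\circ T^{-1})\,dy_{-1}-d\log w_{-1}.$$
Hence $\Phi\in K_{i-1,j-1}$. The fields $K_{i-1,j-1}$ and $K_{i,j}$ have degree $b-1$ over $K_{i,j-1}$, and their compositum has degree $(b-1)^2$. So their intersection is $K_{i,j-1}$, and $\Phi\in K_{i,j-1}$. In this way we lower $j$ to $0$. Using $T$ in place of $T^{-1}$, we raise $i$ to $0$. Thus $\Phi\in\cc(y_0)$.
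\end{proof}

\subsection{Case of rational differential. Proof of Theorem \ref{tmodel}}

{\bf Case $b=2$.} Here $y=\frac{w+1}{w-1}$, and $T$ acts by $y\mapsto y+2\kappa$. Let $\kappa\neq0$. Proposition \ref{pbeta} and Lemma \ref{ldescent} give a rational form $\beta$ with
$$\beta(y)-\beta(y+2\kappa)=\frac{dy}{y+1}-\frac{dy}{y-1}.$$
The residues of the left-hand side on $-1+2\kappa\zz$ add up to zero. So this progression contains $1$, that is, $\kappa=1/k$ with $k\in\zz\setminus\{0\}$.

\medskip
{\bf Case $b\ge3$.} Let $a<a'$ and $(a,b;\kappa)\neq(1,3;\frac13)$. We derive a contradiction. If $w\neq1$ is a root of $\Theta_\infty$, then $y(w)=\infty$ and $y(1/w)\in V$. So $y(w)+y(1/w)$ is not constant, and $T$ acts non-trivially on $w$. By Proposition \ref{pbeta} and Lemmas \ref{lmono} and \ref{ldescent}, there is a rational form $\beta$ satisfying (\ref{ratbeta}).

Consider the equivalence relation generated by $y\sim\eta(y)$ and by $y(w)\sim y(1/w)$ for $w\in\cc^*$. The polar set of $\beta$ is a union of classes. Within a class, the residues are positive multiples of one another. Some residue is non-zero, by (\ref{ratbeta}) at $w=0$. Since all the residues add up to zero, there are at least two classes of poles.

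One of them is the class of $\infty$. Indeed, if $\beta$ were holomorphic at $\infty$, it would vanish there by $\eta$-invariance. Then (\ref{ratbeta}) would fail at $w=1$.

Let $Y_1\supset V$ be the set of finite points in the class of $\infty$, and let $Y_2$ be another class of poles. Both sets are finite and $\eta$-invariant, so both have mean $r/2$. Besides $V$ and whole generic fibers, they can contain only $-a$, $a'$ and $0$. Let $k_i=|Y_i\cap\{-a,a'\}|$ and $l_i=|Y_i\cap\{0\}|$, and let $\Sigma_i$ be the sum of $Y_i$. By (\ref{sums}),
$$\Sigma_1\in\tfrac23(a-a')+\{0,\,-a,\,a',\,a'-a\},$$
and none of these four numbers is zero.

If $k_2=0$, then $\Sigma_2=0$, so the means differ. If $k_2=2$, then $\Sigma_2=a'-a>0$ and $\Sigma_1=\frac23(a-a')<0$, so again the means differ.

Let $k_2=1$. Modulo $b$ we have $a'\equiv-a$, and therefore
$$3\Sigma_1\equiv(4-3k_1)a,\quad\Sigma_2\equiv-a,\quad|Y_1|\equiv k_1+l_1-2,\quad|Y_2|\equiv1+l_2.$$
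Since $a$ is invertible modulo $b$, the equality $3\Sigma_1|Y_2|=3\Sigma_2|Y_1|$ gives
$$-2+3l_1+(4-3k_1)l_2\equiv0\pmod b.$$
As $k_1\le1$ and $l_1+l_2\le1$, the left-hand side is $\pm1$ or $\pm2$. This is impossible for $b\ge3$. Theorem \ref{tmodel} is proved. \qed

\section{Local branches with $\kappa>0$}

\begin{theorem}\label{tsimple}
For an algebraically integrable billiard, every point of $S$ with $\kappa>0$ has multiplicity $s=1$.
\end{theorem}

By Proposition \ref{pmodel} and Theorem \ref{tmodel}, such a point has type $(1,b;\frac1k)$, where either $b=2$ and $k\ge1$, or $b=k=3$.

\subsection{Orbits of the model}

In both cases $\sigma$ acts on $w$ by a M\"obius transformation. For $b=3$ this was shown in Subsection 2.4, and the transformation is the same as for $b=2$, $k=3$. So $T$ is an automorphism of the field $\kk=\cc(u,v)$, and it translates $\frac{w+1}{w-1}$ by $\frac2k$. Introduce birational coordinates $(z,\lambda)$ by $w=(z+k)/z$ and $v=\lambda z(z+1)\cdots(z+k-1)$. Then
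\begin{equation}\label{orbit}
T(z,\lambda)=(z+1,\lambda),\qquad u_n=\lambda(z+n)(z+n+1)\cdots(z+n+k-1).
\end{equation}
The involution $\tau$ multiplies $\lambda$ by $(-1)^k$. Thus $R=\lambda^2\in\kk$ is an integral of the model. Its root $\hat R=R^{1/k}$ is a holomorphic function of $(m,c)$ with a simple zero along $\gamma$, and $E\hat R=2\kappa\hat R$. Let $D=\partial/\partial z$. This field commutes with $T$ and is tangent to the level curves of $R$.

\begin{lemma}\label{lkummer}
Let $\delta\in\mathbb Q\setminus\zz$ and $f\in\kk$. If a germ $G$, algebraic over $\kk$, satisfies $G\circ T^{-1}-G=fu_0^\delta$, then $f=0$.
\end{lemma}

\begin{proof}
For $n\neq l$, the polynomial $u_n$ has a simple zero in $z$ that is not a zero of $u_l$. Hence $(u_l/u_n)^\delta\notin\kk$, and the fields $\kk(u_n^\delta)$ are pairwise distinct.

Set $G_n=\tr_\kk(Gu_n^{-\delta})$. This trace vanishes unless $u_n^\delta$ lies in the normal closure of $\kk(G)$. That field has finitely many subfields containing $\kk$, so $G_n=0$ for large $|n|$. Multiply the equation by $u_n^{-\delta}$ and take traces. We get $G_{n+1}\circ T^{-1}=G_n$ for $n\neq0$, and $G_1\circ T^{-1}-G_0=f$. The first relations give $G_1=G_0=0$. Hence $f=0$.
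\end{proof}

\subsection{Proof of Theorem \ref{tsimple}}

Take $u=t^s$ as the first affine coordinate, and write
$$g=u^b\Big(1+\sum_{i\ge1}g_it^i\Big),\qquad-A=\frac1u\Big(\kappa-1+\sum_{i\ge1}A_it^i\Big).$$
Suppose that $s>1$. The functions $u,g,A$ generate the function field of $S$, so they cannot all be series in $t^s$. Let $j$ be the smallest index not divisible by $s$ with $(g_j,A_j)\neq(0,0)$. Set $\delta=j/s$.

Rescale as in Proposition \ref{pmodel}. This replaces $t^i$ by $\var^iu^{i/s}$ in the above sums. The canonical slope becomes a power series in $\var,m,c$ that is algebraic over $\cc(\var,m,c)$. Hence its coefficient at $\var^j$ is algebraic over $\cc(m,c)$. The terms of the rescaled $g$ and $A$ of order less than $j$ involve only powers of $\var^s$. So this coefficient is the first variation $\dot\Lambda$ of the slope under the deformation
$$g_\var=u^b+\var g_ju^{b+\delta},\qquad-A_\var=(\kappa-1)u^{-1}+\var A_ju^{\delta-1}$$
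of the model. From now on we work with this deformation, modulo $\var^2$.

Use $(v,m)$ as coordinates on the phase space. Let $\phi_\var(v,m)=(m,g_\var(v)-mv)$ be its projection to the plane, and let $\psi_\var=\phi_\var\circ\sigma_\var$. By (\ref{refl}), the first variations of $\phi_\var$ and $\psi_\var$ have components in $v^\delta\kk$. Hence
$$Q=\frac d{d\var}\Big|_{\var=0}(R\circ\phi_\var-R\circ\psi_\var)\in v^\delta\kk=u_0^\delta\kk.$$
The canonical foliation is given by $\omega_\var=dR+\var W\,dm$, where $W=-\dot\Lambda\,\partial R/\partial c$ is algebraic. It is $\sigma_\var$-invariant, so $\phi_\var^*\omega_\var\wedge\psi_\var^*\omega_\var=0$. The coefficient at $\var$ of this identity is
$$\big(dQ+\phi_0^*(W\,dm)-\psi_0^*(W\,dm)\big)\wedge dR=0.$$
Thus the form in brackets vanishes on $D$. Since $\psi_0=\phi_0\circ T^{-1}$, this means that
$$G\circ T^{-1}-G=DQ\in u_0^\delta\kk,\qquad G=(W\circ\phi_0)\,Dm.$$
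Lemma \ref{lkummer} gives $DQ=0$, so $Q$ depends only on $\lambda$. But a non-zero element of $u_0^\delta\kk$ is branched along $z=0$. Hence $Q=0$.

Therefore $R$, and with it $\hat R$, is an integral of the deformed billiard modulo $\var^2$. So the derivative of $\hat R$ along each deformed tangent line vanishes at the tangency point. That is, $\hat R$ is constant on the deformed curve $\gamma_\var$, modulo $\var^2$.

For fixed $m$, the curve $\gamma_\var$ is displaced in the $c$-direction by $\var g_jv^{b+\delta}$. By homogeneity, $\partial\hat R/\partial c=Cv^{2\kappa-b}$ on $\gamma_0$, with $C\neq0$. So $Cg_jv^{2\kappa+\delta}$ is constant. Since $2\kappa+\delta>0$, we get $g_j=0$.

Thus the curve is not deformed. The involutions are determined by $\hat R$, so they are not deformed either, and $A_j=0$. This contradicts the choice of $j$. \qed

\section{Plane curve invariants. Proof of Theorem \ref{tgerm}}

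The billiards listed in the theorem are algebraically integrable, by the Addendum. Conversely, consider an algebraically integrable billiard. Let $g_S$ be the genus of $S$, and let $d$ be the degree of the pullback of a line under $\Gamma$. Then
\begin{equation}\label{global}
\sum_{B\in S}(1-s\kappa)=2-2g_S,\qquad\sum_{B\in S}(sa+sb-3)=3d+6(g_S-1).
\end{equation}
The first equality is the residue theorem for $d\log(d\theta/dF)$, where $F$ is any non-constant meromorphic function on $S$. The second is the Pl\"ucker formula. In addition, $sb\le d$ at every point.

By Theorems \ref{tmodel} and \ref{tsimple}, the singular points and their contributions to the two sums are as follows. Regular points contribute nothing.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
type & $s$ & first sum & second sum\\
\hline
$(1,2;1/k)$, $k\ge2$ & $1$ & $1-1/k$ & $0$\\
$(1,3;1/3)$ & $1$ & $2/3$ & $1$\\
$(1,2;\kappa)$, $\kappa\le0$ & $\ge1$ & $1+s|\kappa|$ & $3s-3$\\
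$(2,3;-1/3)$ & $\ge1$ & $1+s/3$ & $5s-3$\\
\hline
\end{tabular}
\end{center}

If there were no singular points, (\ref{global}) would give $g_S=1$ and $d=0$, which is absurd. So the first sum is positive. Hence $g_S=0$, and the two sums equal $2$ and $3d-6$. Call the points in the last two rows {\it ends}. There are at most two of them. Let $n$ be the number of points of type $(1,3;\frac13)$.

\medskip
{\it Two ends.} Both have $\kappa=0$, and there are no other singular points. Their multiplicities satisfy $s_1+s_2=d\ge2\max(s_1,s_2)$. So $s_1=s_2=s$ and $d=2s$. Place the ends at $t=0$ and $t=\infty$. The two tangent lines at the ends and the line joining the ends pull back to $t^{2s}$, $1$ and $t^s$. Thus $\Gamma=[1:t^s:t^{2s}]$ and $\theta=\log t$. The billiard depends only on $t^s$, so $s=1$ by the definition of $S$, and $d=2$.

{\it One end, with $b=2$.} The first sum gives $n\le1$. The second gives $3s-3+n=3d-6$. Hence $n=0$ and $s+1=d\ge2s$, so $d=2$.

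{\it One end, with $b=3$.} Again $n\le1$, and now $5s+3+n=3d\ge9s$. Hence $s=n=1$ and $d=3$. The first sum leaves no room for other singular points. So $\Gamma$ is a cuspidal cubic, with $\kappa=-\frac13$ at its cusp and $\kappa=\frac13$ at its flex.

{\it No ends.} Then $3d-6=n\le3$. So either $d=2$, or $d=n=3$ and there are no other singular points. In the latter case $\Gamma$ is a nodal cubic, with $\kappa=\frac13$ at its three flexes.

\medskip
Suppose that $d=2$. Then $S$ is a smooth conic, and $s=1$ everywhere. In the notation of (\ref{conicf}) we have $U=h/2$ and $A=f/2$. So the singularities are simple poles of $f$ with residues $2-2\kappa$. By Theorems \ref{tmodel} and \ref{tglut}, the billiard is rationally integrable.

Suppose that $d=3$. The cuspidal cubic and the nodal cubic are each unique up to projective transformation. On each of them the billiard is determined by the above residues, since a meromorphic 1-form on the sphere with simple poles is determined by its residues. So each cubic carries at most one algebraically integrable billiard. By the Addendum, these billiards are (C) and (D). \qed

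\section{Real closed curves. Proof of Theorem \ref{tclosed}}

Choose a point of $\gamma$ at which a defining 1-form does not vanish. Near this point the leaves are level curves of an analytic submersion $R$. In particular, $\gamma$ is analytic there, and we may move the point so that the curvature is non-zero. The restrictions $R|_{L_P}$ are $\sigma_P$-invariant, so $\sigma_P$ depends analytically on $P$. The complexified germ is algebraically integrable. By Theorem \ref{tgerm}, it is a germ of one of the listed billiards, on a curve $\gamma_0$.

The curve $\gamma_0$ is real and is homeomorphic to its normalization, the sphere. So its real locus is a circle. Remove from this circle the singular points of the billiard, and let $\Delta$ be the component containing our germ.

\medskip
{\bf Claim.} {\it Near every point of $\Delta$, the two curves and their involutions coincide.}

The set of points of $\Delta$ with this property is open and non-empty. Let $P\in\Delta$ be its limit point, so that $P\in\gamma$. By Proposition \ref{pslope}, the canonical foliation of $\gamma_0$ is regular and analytic in a ball around $P$. We may assume that a defining form $\omega$ of the given foliation is analytic in the same ball. Near a point of coincidence in this ball, $\omega$ has the canonical slope, again by Proposition \ref{pslope}. By analyticity it has this slope throughout the ball. Hence the given leaves near $P$ are leaves of the canonical foliation. So $\gamma=\gamma_0$ near $P$. The involutions are determined by the leaves, so they also coincide. The claim follows by connectedness.

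\medskip
Fix an outer leaf. The involution $\sigma_P$ is determined by $P$ and the two points where $L_P$ meets this leaf. These three points are distinct, and they depend continuously on $P\in\gamma$ because $\gamma$ is $C^1$-smooth. Therefore $\sigma_P$ tends to a non-degenerate involution as $P$ tends to an endpoint of $\Delta$.

In case (D), at least one of the three cusps is real, and the singular points are exactly the cusps. In case (C), the singular points are the cusp and the flex, and both are real. So in both cases some endpoint of $\Delta$ is a cusp of $\gamma_0$. As $P$ tends to this cusp, one of the points $Q_1,Q_2$ tends to it as well, while the other tends to a different point. The limit involution would both fix the cusp and move it. Hence cases (C) and (D) do not occur.

Thus $\gamma_0$ is a conic with a rationally integrable billiard. The involutions (\ref{conicf}) degenerate at each pole of $f$, so $\Delta$ has no endpoints. Hence $\gamma$ is the whole real conic. The real or the imaginary part of the rational integral is a non-constant real rational integral. By Proposition \ref{pslope} it is constant on the leaves near $\gamma$. The defining forms are analytic and are proportional on overlaps, so it is constant on all the leaves. Now \cite[Theorem 1.11]{grat} shows that the leaves are conics of a pencil. \qed

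\begin{thebibliography}{99}
\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, {\it Geometry of algebraic curves, Vol. I}, Springer, 1985.
\bibitem{bm} M. Bialy, A. E. Mironov, {\it Angular billiard and algebraic Birkhoff conjecture}, Adv. Math. 313 (2017).
\bibitem{dfm} L. Di Vizio, G. Fernandes, M. Mishna, {\it Inhomogeneous order 1 iterative functional equations with applications to combinatorics}, arXiv:2309.07680.
\bibitem{fried} M. Fried, {\it The field of definition of function fields and a problem in the reducibility of polynomials in two variables}, Illinois J. Math. 17 (1973).
\bibitem{gl2} A. Glutsyuk, {\it On polynomially integrable Birkhoff billiards on surfaces of constant curvature}, J. Eur. Math. Soc. 23 (2021).
\bibitem{grat} A. Glutsyuk, {\it On rationally integrable planar dual and projective billiards}, arXiv:2112.07056.
\bibitem{multi} A. Glutsyuk, {\it On rationally integrable planar dual multibilliards and piecewise smooth projective billiards}, Nonlinearity 37 (2024), 065002.
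\bibitem{caust} A. Glutsyuk, {\it On complex algebraic caustics in planar and projective billiards}, arXiv:2509.11257.
\bibitem{exot} A. Glutsyuk, {\it On exotic rationally integrable planar dual billiards I. Complex geometry and type of dynamics}, arXiv:2605.24434.
\bibitem{gs} A. Glutsyuk, E. Shustin, {\it On polynomially integrable planar outer billiards and curves with symmetry property}, Math. Ann. 372 (2018).
\bibitem{mm} S. Marvizi, R. Melrose, {\it Spectral invariants of convex planar regions}, J. Differential Geom. 17 (1982).
\bibitem{oai} OpenAI, {\it Continuous phase foliations create analytic caustic collars} and {\it Rigidity of smooth billiards with a continuous caustic collar}, preprints, 24 September 2026, github.com/openai/math, result 147.
\bibitem{tabpr} S. Tabachnikov, {\it Introducing projective billiards}, Ergodic Theory Dynam. Systems 17 (1997), 957--976.
\bibitem{tab08} S. Tabachnikov, {\it On algebraically integrable outer billiards}, Pacific J. Math. 235 (2008).
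\end{thebibliography}
\end{document}
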